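\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathbf{GL}}
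\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\lot}{\otimes^{\mathrm L}}
\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chr}{char}

\title[Transfer Matrices and Determinantal Rings]{Transfer Matrices and Modules over Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all finitely generated multigraded modules over a generic,
symmetric, or Pfaffian determinantal ring of characteristic zero have
rational Poincar\'e and Bass series, with one common denominator. For the
$r\times r$ minors of a generic $n\times m$ matrix, we also prove that the
residue field has rational Poincar\'e series in every characteristic
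$p>(\min(n,m)-r+1)/2$. This range contains cases in which Lascoux's Betti
numbers and the characteristic zero formula of Sam, VandeBogert, and Weyman
both fail. The main tool is a transfer matrix, built from vector fields on
a super Grassmannian, which splits the bar construction of the Koszul
complex over any field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Poincar\'e series problem for modules}

Let $\bk$ be a field and $r\ge2$. A \defi{determinantal ring} is a quotient
$R=S/I$ of the polynomial ring $S$ on the entries of a matrix $(x_{ab})$,
where $I\neq0$ is generated by
\begin{itemize}
\item the $r\times r$ minors of a generic $n\times m$ matrix,
\item the $r\times r$ minors of a generic symmetric $m\times m$ matrix, or
\item the $2r\times2r$ Pfaffians of a generic alternating $m\times m$ matrix.
\end{itemize}
In the first case we call $R$ \defi{generic} and put $c=n-r+1$. The
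Poincar\'e series and the Bass series of a finitely generated graded module
$M$ are
\[
 \rP^R_M(t)=\sum_i\dim_\bk\Tor_i^R(M,\bk)\,t^i,\qquad
 \mathrm I_R^M(t)=\sum_i\dim_\bk\Ext^i_R(\bk,M)\,t^i .
\]
Define a power series $\rD_R(t)$ by $\rP^R_\bk(t)=(1+t)^{\dim S_1}/\rD_R(t)$.

The problem of finding $\rP^R_\bk(t)$ goes back to Avramov~\cite{Av78}. Sam,
VandeBogert, and Weyman~\cite{SVW} recently solved it in characteristic
zero, where they proved that
\begin{equation}\label{eq:svw}
 \rD_R(t)=\sum_{i,d}(-1)^d\dim_\bk\Tor^S_i(R,\bk)_{i+(r-1)d}\;t^{i+d}.
\end{equation}
Two questions remain: what happens for other modules, and what happens in
small characteristic. Rationality for $\bk$ does not answer the first,
since even a Koszul algebra can have a module with transcendental
Poincar\'e series~\cite{Ja}; see also~\cite{Ro}.

For $1\le j\le m$, give $x_{ab}$ the \defi{$j$-degree} $\delta_{bj}$ in the
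generic case, and $\delta_{aj}+\delta_{bj}$ in the other two. Fix a set
$J\subseteq\{1,\dots,m\}$ with at least $m-r+1$ elements, or at least
$m-2r+1$ in the Pfaffian case. A module is \defi{$J$-graded} if it has a
$\bZ\times\bZ^J$-grading compatible with the standard degree and the
$j$-degrees for $j\in J$. Write $\pi^*(R)$ for the homotopy Lie algebra,
whose enveloping algebra is $\Ext_R(\bk,\bk)$.

\begin{theorem}\label{thm:modules}
Let $R$ be a determinantal ring. Assume that $\chr\bk=0$, or that $R$ is
generic and $\chr\bk\ge c$. Let $M$ be a finitely generated $J$-graded
$R$-module.
\begin{enumerate}[\rm (1)]
\item The series $\rD_R(t)$, $\rD_R(t)\rP^R_M(t)$, and
$\rD_R(t)\mathrm I_R^M(t)$ are polynomials.
\item Over the enveloping algebra of $\pi^{\ge2}(R)$, the module
$\Ext_R(M,\bk)$ has a finite resolution by free modules of finite rank. In
particular, it is finitely presented over $\Ext_R(\bk,\bk)$.
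\end{enumerate}
\end{theorem}

The theorem covers all finitely generated $\GL$-equivariant modules, such as
the canonical module and the modules of covariants. It also covers the
quotients of $R$ by arbitrary sets of monomials and minors.

\begin{example}
For the $3\times3$ minors of a generic $5\times5$ matrix in characteristic
zero, \eqref{eq:svw} reads
\[
 \rD_R(t)=1-100t^2-450t^3-828t^4-700t^5+700t^7+828t^8+450t^9+100t^{10}-t^{12}.
\]
This polynomial is therefore a denominator for every finitely generated
graded module that is also graded by three of the five columns.
\end{example}

\subsection{Small characteristic}

Formula \eqref{eq:svw} persists in sufficiently large
characteristic~\cite{SVW}. In small characteristic the Betti numbers of $R$
over $S$ change~\cite{Ha}, and they need not lie on the strands that appear
in \eqref{eq:svw}. We prove rationality without knowing them.

\begin{theorem}\label{thm:small}
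Let $R$ be defined by the $r\times r$ minors of a generic $n\times m$ matrix
over a field of characteristic $p$. If
\[
 2p>\min(n,m)-r+1,
\]
then $\rD_R(t)$ is a polynomial. In particular, $\rP^R_\bk(t)$ is rational.
\end{theorem}

Together with \eqref{eq:svw}, this gives rationality over every field when
$r\ge\min(n,m)-2$, and over every field of characteristic other than $2$
when $r\ge\min(n,m)-4$.

\begin{example}
Take the $4\times4$ minors of a generic $7\times7$ matrix in
characteristic~$3$. Hashimoto~\cite{Ha} showed that
$\Tor_3^S(R,\bk)_7\ne0$, whereas this group vanishes in characteristic zero.
Products of syzygies begin in degree $8$, so this class gives a generator
of the resolution of $\bk$ that is absent in characteristic zero. By
semicontinuity, \eqref{eq:svw} is false for this ring.
Theorem~\ref{thm:small} shows that $\rP^R_\bk(t)$ is nevertheless rational.
\end{example}

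We do not settle the case $2p\le\min(n,m)-r+1$. Remark~\ref{rem:open}
explains what is missing.

\subsection{The transfer matrix}

Theorem~\ref{thm:modules} rests on the following structural statement. Let
$R'$ be the part of $R$ of $j$-degree zero. It is the ring obtained by
deleting column $j$, and also row $j$ in the symmetric and alternating
cases. Let $Q_j$ be the polynomial ring over $R'$ in the deleted variables.

\begin{theorem}\label{thm:golod}
Under the hypotheses on $R$ in Theorem~\ref{thm:modules}, the surjection
$Q_j\to R$ is a Golod homomorphism for every $j$. Consequently,
$\pi^{\ge2}(R)$ is an iterated semidirect product of free Lie algebras.
\end{theorem}

A Golod homomorphism from a complete intersection yields a common
denominator for all modules. The ring $Q_j$ is in general not a complete
intersection, and $Q_j\to R$ only bounds the $j$-degree of the multigraded
series $\rD_R\rP^R_M$. However, there is one such homomorphism for each $j$,
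and these bounds together leave only finitely many terms.

In the generic case we realize the Koszul complex of $R$ as the \v Cech
algebra of a super Grassmannian. The vector fields coming from
$\mathfrak{gl}(n|m)$ form a matrix-valued derivation $\delta$, and we
observe that $\delta(f)\delta(g)=0$ for all functions $f$ and $g$. Hence
$f\mapsto f-\lambda\delta(f)$ is a ring homomorphism for every scalar
$\lambda$. Multiplying these matrices along a tensor and taking a diagonal
entry gives a chain map of the bar construction, which we call the transfer
matrix. The argument then has three steps:
\begin{enumerate}
\item the generalized eigenspaces of the transfer matrix split the bar
construction;
\item so the Poincar\'e series does not change if we set to zero all
products of two elements whose $j$-degrees are nonzero in $\bk$;
\item for the resulting trivial extension, the denominator has bounded
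$j$-degree.
\end{enumerate}
The first two steps are valid over every field. None of them uses Lascoux's
resolution or hook algebras, so we also obtain a short independent proof of
the rationality statement of~\cite{SVW} for generic matrices. For symmetric
and alternating matrices we deduce Theorem~\ref{thm:golod} from the
straightening law of~\cite{SVW}.

\subsection{Related work}

Common denominators are usually obtained from a Golod homomorphism out of a
complete intersection, by a theorem of Levin \cite[Proposition~5.18]{AKM},
or from Avramov's generalization of that condition~\cite{Av94}. Such a
homomorphism already fails to exist for the $2\times2$ minors of a
$3\times6$ matrix~\cite[\S5]{CINR}. Our Proposition~\ref{prop:one} is a
relative form of Levin's argument.

The closest precedents for Theorem~\ref{thm:modules} concern monomial rings.
Backelin~\cite{Ba} proved rationality for the residue field by bounding the
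multidegrees in the denominator, and Lescot~\cite{Le} treated multigraded
modules.

The action of $\mathfrak{gl}(n|m)$ on determinantal syzygies was studied by
Akin and Weyman~\cite{AW}, and its interpretation through super Grassmannians
is due to Sam and Snowden~\cite{SS}. Ordered products of the matrices
$1-\lambda\delta$ are the monodromy matrices of the quantum inverse
scattering method~\cite{FRT}. They describe tensor products of evaluation
modules for the Yangian of $\mathfrak{gl}(n|m)$~\cite{Na}, and the
triangularity of a diagonal entry is standard in that theory. We have not
seen them applied to free resolutions.

\subsection{Organization}

Section~\ref{sec:background} collects facts about Poincar\'e series of
differential graded algebras. Section~\ref{sec:one} proves the bound in a
single variable. Section~\ref{sec:transfer} constructs the transfer matrix
and splits the bar construction. Section~\ref{sec:applications} proves the
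three theorems above and gives an application to linearity defect.

\section{Background}\label{sec:background}

\subsection{Gradings and Poincar\'e series}

In addition to the homological degree, every complex carries a standard
degree and a $j$-degree for each $j\in J$. Differentials and maps preserve
these additional degrees.

A \defi{connected algebra} is a strictly graded-commutative dg $\bk$-algebra
with all degrees nonnegative, which is $\bk$ in standard degree zero and is
finite-dimensional in each standard degree. A \defi{module} over it is a dg
module that is bounded below in standard degree and finite-dimensional in
each standard degree. For a module $N$ over a connected algebra $A$, set
\[
 h_N=\sum_{i,d,\nu}\dim_\bk\rH_i(N)_{d,\nu}\;t^iu^dy^\nu,\qquad
 \rP^A_N=h_{N\lot_A\bk},\qquad \rP_A=\rP^A_\bk .
\]
Here $d$ is the standard degree, $\nu\in\bZ^J$, and $y=(y_j)_{j\in J}$. All
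spectral sequences below converge, because they are finite in each standard
degree.

We will also use noncommutative dg algebras $A$, with nonnegative standard
degrees, that are quasi-isomorphic to connected algebras. If $A_0$ is the
quotient of $A$ in standard degree zero, we define $\rP_A$ as the series of
$A_0\lot_AA_0$. It is invariant under quasi-isomorphisms.

\begin{lemma}\label{lem:truncate}
Suppose a complex has no homology in $j$-degrees greater than $c$. Suppose
it carries two connected algebra structures whose products agree whenever
they have $j$-degree at most $c$. Then the two algebras have the same
Poincar\'e series.
\end{lemma}

\begin{proof}
For both structures, the part of $j$-degree greater than $c$ is an acyclic
ideal. The two quotients are equal.
\end{proof}

Let $R$ be a determinantal ring and $K$ its Koszul complex on the variables.
It is a connected algebra with $\rH(K)=\Tor^S(R,\bk)$. Let $M$ be a
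$J$-graded complex of $R$-modules with finitely generated total homology;
we may replace it by its minimal free resolution. Then
\begin{equation}\label{eq:koszul}
 \rP^R_M=\rP^K_{K\otimes_RM},\qquad \rP_R=\rP_S\,\rP_K .
\end{equation}
The first equality is associativity of the tensor product. The second holds
because the acyclic closure of $\bk$ over $R$ is minimal and is obtained by
adjoining variables to $K$ \cite[Theorem~6.3.5]{Av98}. We put $\rD_R=1/\rP_K$.
Setting $u=y_j=1$ gives the series of the introduction.

\begin{lemma}\label{lem:finite}
The series $\rP_K$, $\rD_R$, and $\rP^R_M$ are Laurent series in $y$ whose
coefficients are Laurent polynomials in $t$ and $u$. Hence $\rD_R\rP^R_M$ is
a Laurent polynomial as soon as its degree in each $y_j$ is bounded.
\end{lemma}

\begin{proof}
By the choice of $J$, every generator of $I$ has positive $j$-degree for
some $j\in J$. So the part of $R$ of degree $0\in\bZ^J$ is a polynomial ring,
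and $h_K-1$ is a polynomial in the ideal generated by the $y_j$. The series
$h_{K\otimes M}$ is a Laurent polynomial. The bar construction gives the
coefficientwise bounds
\[
 \rP_K\le\frac1{1-t(h_K-1)},\qquad
 \rP^R_M\le\frac{h_{K\otimes M}}{1-t(h_K-1)} .
\]
This proves the claim for $\rP_K$ and $\rP^R_M$. It follows for $\rD_R$
because $\rP_K$ equals $1$ at $y=0$.
\end{proof}

\subsection{Retracts and trivial extensions}

The next lemma is the dg form of formulas of Herzog~\cite{He} and
Gulliksen~\cite{Gu}. For a connected algebra $A$, let $X_A\simeq\bk$ be a
connected algebra obtained from $A$ by adjoining variables to kill homology,
one standard degree at a time. It is semifree as an $A$-module.

\begin{lemma}\label{lem:retract}
Let $A\subseteq B$ be connected algebras with a retraction $B\to A$, and put
$F=B\otimes_AX_A$. Then $\rP_B=\rP_A\rP_F$. If $B=A\ltimes N$ is a trivial
extension, then
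\[
 \frac1{\rP_B}=\frac{1-t\,\rP^A_N}{\rP_A}.
\]
\end{lemma}

\begin{proof}
Since $A\otimes_BF=X_A\simeq\bk$, we have
$A\lot_B\bk\simeq\bk\lot_F\bk$. The action of $A$ on $A\lot_B\bk$ is the
restriction of the action of $B$. By commutativity, that action may be
computed on the factor $\bk$. Thus $A\lot_B\bk$ is isomorphic, in the derived
category of $A$, to a direct sum of shifts of $\bk$. The first formula now
follows from $\bk\lot_B\bk\simeq\bk\lot_A(A\lot_B\bk)$.

For the second, replace $N$ by a semifree resolution. Then $F$ is
quasi-isomorphic to $\bk\ltimes(N\otimes_A\bk)$. The bar construction of
this algebra is the sum of the tensor powers of the suspension of
$N\otimes_A\bk$, so $\rP_F=1/(1-t\rP^A_N)$.
\end{proof}

\section{Rationality in One Variable at a Time}\label{sec:one}

This section isolates a property of a single grading, and shows that it
bounds the degree of $\rP^A_N/\rP_A$ in the corresponding variable.

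\subsection{Algebras that are Golod along a grading}

Fix $j\in J$. For a connected algebra $A$, let $A'$ be the subalgebra of
$j$-degree zero, and let $A_+$ be the ideal of positive $j$-degree.

\begin{definition}
The algebra $A$ is \defi{Golod along $j$} if $\rP_A=\rP_{A'\ltimes A_+}$.
\end{definition}

Recall that a surjection $Q\to R$ of standard graded rings, with kernel in
degrees at least two, is a \defi{Golod homomorphism} if
$\rP_R=\rP_Q/(1-t(\rP^Q_R-1))$.

\begin{lemma}\label{lem:dictionary}
The Koszul complex $K$ of a determinantal ring $R$ is Golod along $j$ if and
only if $Q_j\to R$ is a Golod homomorphism.
\end{lemma}

\begin{proof}
The algebra $K'$ is the Koszul complex of $R'$, so
$\rP_{Q_j}=\rP_S\rP_{K'}$ by \eqref{eq:koszul}. If $K''$ is the Koszul
complex of $R$ on the deleted variables, then $K=K''\otimes_{R'}K'$. Hence
\[
 K\lot_{K'}\bk\simeq K''\lot_{R'}\bk\simeq R\lot_{Q_j}\bk ,
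\]
and so $\rP^{K'}_{K_+}=\rP^{Q_j}_R-1$. Now apply Lemma~\ref{lem:retract}.
\end{proof}

\subsection{The degree bound}

\begin{proposition}\label{prop:one}
Let $A$ be Golod along $j$, and let $N$ be an $A$-module. If $\rH(N)$
vanishes in $j$-degree $d$, then the coefficient of $y_j^d$ in
$\rP^A_N/\rP_A$ is zero.
\end{proposition}

\begin{proof}
Put $F=A\otimes_{A'}X_{A'}$ and $Y=N\otimes_{A'}X_{A'}=N\otimes_AF$. Then
$\rP^A_N=\rP^F_Y$. The complex $X_{A'}$ is semifree over $A'$ and has
$j$-degree zero, so $\rH(Y)$ vanishes in $j$-degree $d$. We have
$h_F=1+\rP^{A'}_{A_+}$, so the hypothesis and Lemma~\ref{lem:retract} give
\begin{equation}\label{eq:fiber}
 \rP_A=\rP_{A'}\rP_F,\qquad \rP_F=\frac1{1-t(h_F-1)} .
\end{equation}

Let $\Omega$ be the graded dual of the normalized bar construction of $F$.
It is a dg algebra with homology $U_j=\Ext_F(\bk,\bk)$. The filtration by
word length gives a spectral sequence of algebras that converges to $U_j$.
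Its first page is a free associative algebra with series $1/(1-t(h_F-1))$.
By \eqref{eq:fiber} it degenerates. Thus $\gr U_j$ is free, and lifting its
generators shows that $U_j$ is free.

Let $\cM$ be the graded dual of the bar construction for $\bk\lot_FY$. It is
a dg $\Omega$-module with underlying module $\Omega\otimes Y^\vee$, and
$\rH(\cM)=\Ext_F(Y,\bk)$. Filtering $Y^\vee$ by standard degree shows that
$\cM$ is semifree. Hence $\bk\lot_\Omega\cM\simeq Y^\vee$.

Since $U_j$ is free, $\rH(\cM)$ has a minimal resolution
\[
 0\to U_j\otimes G_1\to U_j\otimes G_0\to\rH(\cM)\to0 .
\]
The Eilenberg--Moore spectral sequence
$\Tor^{U_j}(\bk,\rH(\cM))\Rightarrow\rH(Y)^\vee$ has only the two adjacent
columns $G_0$ and $G_1$, so it degenerates. Therefore both $G_0$ and $G_1$
vanish in $j$-degree $d$. Here duals are indexed by the degrees of the
original spaces. The resolution gives $\rP^F_Y=(h_{G_0}-h_{G_1})\rP_F$, and
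so
\[
 \frac{\rP^A_N}{\rP_A}=\frac{h_{G_0}-h_{G_1}}{\rP_{A'}} .
\]
The denominator on the right does not involve $y_j$.
\end{proof}

\begin{remark}
If $\rH(A)$ lies in $j$-degrees $0$ and $1$, then $A$ is Golod along $j$ by
Lemma~\ref{lem:truncate}. This holds for the Koszul complex of a
Stanley--Reisner ring and each of its variables. So
Proposition~\ref{prop:one} also gives the squarefree case of the theorems of
Backelin and Lescot.
\end{remark}

\section{The Transfer Matrix}\label{sec:transfer}

In this section $R$ is generic, $J=\{1,\dots,m\}$, and $\bk$ is any field.
Fix a column $j$. For a dg algebra $A$, let $A_{\rm div}$ be the sum of the
components whose $j$-degree is zero in $\bk$. Let $A_{\rm unit}$ be the sum
of the other components. Set
\[
 A^\flat=A_{\rm div}\ltimes A_{\rm unit}.
\]
Thus $A^\flat$ is obtained from $A$ by setting the product of any two
elements of $A_{\rm unit}$ to zero. The construction preserves
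quasi-isomorphisms. In characteristic zero, $A^\flat=A'\ltimes A_+$.

\subsection{A \v Cech model for the Koszul complex}

Our goal is the following.

\begin{theorem}\label{thm:split}
Over any field, the Koszul complex of a generic determinantal ring satisfies
$\rP_K=\rP_{K^\flat}$.
\end{theorem}

Write $S=\Sym(V\otimes W)$ with $V=\bk^n$ and $W=\bk^m$. Let $\Gr$ be the
Grassmannian of $c$-dimensional subspaces of $V$, with tautological sequence
$0\to\cR\to V\otimes\cO_{\Gr}\to\cQ\to0$. The bundle $\cQ$ has rank $r-1$.
Over any field, the sheaf $\Sym(\cQ\otimes W)$ has no higher cohomology, and
its ring of sections is $R$. This is the standard consequence of the Cauchy
filtration and Kempf vanishing; see \cite[\S6.2]{We}.

Put $\cO=\bigwedge(\cR\otimes W)$, with $\cR\otimes W$ in homological and
standard degree one. The basis of $W$ defines the column degrees. This is the
structure sheaf of the Grassmannian of $(c|0)$-dimensional subspaces of
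$\bk^{n|m}$. Cover $\Gr$ by the affine open sets $\cU_\Delta$ on which a
Pl\"ucker coordinate $\Delta$ is nonzero. Let $C$ be the \v Cech complex of
$\cO$ for this cover, with the cup product. Its homological degree is the
exterior degree minus the \v Cech degree.

Let $C_0$ be the quotient of $C$ in standard degree zero. Let $\overline C$
be the quotient of $C$ by all components that have positive degree in some
column other than $j$.

\begin{lemma}\label{lem:cech}
The dg algebras $K$ and $C$ are quasi-isomorphic. Consequently, $\rH(K)$ lies
in $j$-degrees $0,\dots,c$, and $\overline C\to C_0$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The inclusion $\cR\otimes W\subset S_1\otimes\cO_{\Gr}$ defines a Koszul
differential on $\cO\otimes S$, and the resulting complex resolves
$\Sym(\cQ\otimes W)$. We obtain quasi-isomorphisms of dg $S$-algebras
\[
 \check C(\cO\otimes S)\longrightarrow
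 \check C(\Sym(\cQ\otimes W))\longleftarrow R .
\]
Tensor them over $S$ with the Koszul resolution of $\bk$. The right side
becomes $K$. The left side is a bounded complex of free $S$-modules, so it
becomes quasi-isomorphic to $\check C(\cO\otimes S)\otimes_S\bk=C$.

The bound on $j$-degrees holds because $\cR$ has rank $c$. Finally, since
$r\ge2$, the entries of column $j$ generate a polynomial subring of $R$. Its
Koszul complex has homology $\bk$, and hence so does $\overline C$.
\end{proof}

\subsection{A derivation with square zero}

Index a basis of $\bk^{n|m}$ by $n$ even indices and the $m$ odd indices
$1,\dots,m$. Write $|a|$ for the parity of an index $a$. Let $\mathcal P$ be
the free supercommutative algebra on variables $z_{a\alpha}$ of parity $|a|$,
for $1\le\alpha\le c$; odd variables have square zero. The group scheme
$\GL_c$ acts on the index $\alpha$.

The $n\times c$ matrices of rank $c$ form the frame bundle of $\cR$, and
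each odd row of variables descends to a copy of $\cR$. Therefore
\[
 \cO(\cU_\Delta)=\mathcal P[\Delta^{-1}]^{\GL_c}.
\]
Let $\partial_{b\alpha}$ be the left derivative with respect to
$z_{b\alpha}$. An invariant $f$ is killed by the Lie algebra of $\GL_c$, that
is,
\begin{equation}\label{eq:invariant}
 \sum_b z_{b\beta}\,\partial_{b\alpha}f=0\qquad\text{for all }\alpha,\beta .
\end{equation}
The derivations $E_{ab}=\sum_\alpha z_{a\alpha}\partial_{b\alpha}$ commute
with $\GL_c$, so they act on $\cO$. The operator $E_{ab}$ changes the degree
in a column $l$ by $\delta_{al}-\delta_{bl}$.

Let $\bE=\End(\bk^{n|m})$, with matrix units $e_{ab}$. Tensor products of
superalgebras follow the Koszul sign rule. Define
\[
 \delta\colon\cO\to\bE\otimes\cO,\qquad
 \delta(f)=\sum_{a,b}(-1)^{|a||b|}\,e_{ab}\otimes E_{ab}f .
\]

\begin{proposition}\label{prop:square}
The map $\delta$ is an even derivation, and $\delta(f)\delta(g)=0$ for all
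local sections $f,g$ of $\cO$. Hence, for every $\lambda\in\bk$, the map
\[
 \tau\colon\cO\to\bE\otimes\cO,\qquad \tau(f)=1\otimes f-\lambda\,\delta(f),
\]
is a homomorphism of sheaves of superalgebras.
\end{proposition}

\begin{proof}
Consider the rectangular matrices
\begin{align*}
 Z&=\sum_{a,\alpha}e_{a\alpha}\otimes z_{a\alpha}
   \in\Hom(\bk^c,\bk^{n|m})\otimes\mathcal P,\\
 \nabla f&=\sum_{\alpha,b}e_{\alpha b}\otimes\partial_{b\alpha}f
   \in\Hom(\bk^{n|m},\bk^c)\otimes\mathcal P[\Delta^{-1}].
\end{align*}
Then $\delta(f)=Z\cdot\nabla f$. The Leibniz rule gives
$\nabla(fg)=(\nabla f)g+f(\nabla g)$, and $Z$ commutes with every
$1\otimes f$. So $\delta$ is a derivation. For homogeneous $f$, equation
\eqref{eq:invariant} gives
\[
 \nabla f\cdot Z
 =\sum_{\alpha,\beta,b}(-1)^{(|f|+|b|)|b|}\,
   e_{\alpha\beta}\otimes(\partial_{b\alpha}f)\,z_{b\beta}
 =\sum_{\alpha,\beta}e_{\alpha\beta}\otimes
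   \sum_bz_{b\beta}\,\partial_{b\alpha}f=0 .
\]
Therefore $\delta(f)\delta(g)=Z(\nabla f\cdot Z)\nabla g=0$.
\end{proof}

Passing to \v Cech complexes gives a homomorphism of differential
superalgebras $\tau\colon C\to\bE\otimes C$. Write
$\tau=\sum e_{ab}\otimes\tau_{ab}$. Since $j$ is an odd index, $\tau_{jj}$ is
multiplication by $1+i\lambda$ on elements of $j$-degree $i$.

\subsection{Splitting the bar construction}

Let
\[
 B=\bigoplus_{e\ge0}C_0\otimes C^{\otimes e}\otimes\overline C
\]
be the unnormalized bar construction, which computes $C_0\lot_C\overline C$.
By Lemma~\ref{lem:cech}, $h_B=\rP_K$. Consider the composite
\[
 C^{\otimes(e+2)}\xrightarrow{\tau^{\otimes(e+2)}}
 (\bE\otimes C)^{\otimes(e+2)}\cong
 \bE^{\otimes(e+2)}\otimes C^{\otimes(e+2)}\longrightarrow
 \bE\otimes C^{\otimes(e+2)},
\]
where the last map multiplies the matrices in order. The \defi{transfer
matrix} $\bt$ is the coefficient of $e_{jj}$ in this composite. Explicitly,
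\begin{equation}\label{eq:transfer}
 \bt=\sum_{b_1,\dots,b_{e+1}}\pm\,
 \tau_{jb_1}\otimes\tau_{b_1b_2}\otimes\cdots\otimes\tau_{b_{e+1}j},
\end{equation}
and the term with all $b_h=j$ has sign $+$.

\begin{lemma}\label{lem:chain}
The transfer matrix induces a chain map of $B$ that preserves all gradings.
\end{lemma}

\begin{proof}
Since $\tau$ is a homomorphism of differential superalgebras, $\bt$ commutes
with the internal differential and with the multiplication of any two
adjacent factors. So it is a chain map of the bar construction
$\bigoplus_eC^{\otimes(e+2)}$. It preserves the gradings because the indices
in each term of \eqref{eq:transfer} form a closed path.

The operators $\tau_{jb}$ do not lower the standard degree, so they preserve
the kernel of $C\to C_0$. The operators $\tau_{bj}$ do not lower the degree
in any column other than $j$, so they preserve the kernel of
$C\to\overline C$. Hence $\bt$ descends to $B$.
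\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Poincar\'e series are unchanged by field extension. We may therefore choose
$\lambda\in\bk$ transcendental over the prime field.

Call a tensor in $B$ of \emph{type} $(i_0,\dots,i_{e+1})$ if its factors have
these $j$-degrees. Its \emph{level} is the number of $i_h$ that are nonzero
in $\bk$, and its \emph{weight} is $\sum_{h=0}^e(i_0+\dots+i_h)$. Let
$B_{\le\ell}$ be the span of the tensors of level at most $\ell$.

\smallskip\noindent\emph{The level filtration.}
Multiplying two adjacent factors lowers the level if both $j$-degrees are
nonzero in $\bk$. Otherwise it preserves the level. So each $B_{\le\ell}$ is
a subcomplex, and the associated graded complex is the bar construction for
$C_0\lot_{C^\flat}\overline C{}^{\,\flat}$. By Lemma~\ref{lem:cech}, its
series is $\rP_{K^\flat}$. It is therefore enough to prove that each
$B_{\le\ell}$ is a direct summand of the complex $B$.

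\smallskip\noindent\emph{Triangularity.}
A term of \eqref{eq:transfer} increases $i_0+\dots+i_h$ by one if
$b_{h+1}\ne j$, and leaves it unchanged if $b_{h+1}=j$. Hence, for a tensor
$v$ of type $(i_0,\dots,i_{e+1})$,
\begin{equation}\label{eq:triangular}
 \bt(v)=\prod_h(1+i_h\lambda)\cdot v+(\text{tensors of larger weight}).
\end{equation}
The scalar here is a polynomial in $\lambda$ over the prime field, and its
degree is the level of $v$.

Fix $e$ and the total $j$-degree. Only finitely many types occur in this
piece of $B$. By \eqref{eq:triangular}, on this piece $\bt$ is annihilated by
a polynomial whose roots are among the displayed scalars. Thus $B$ is the
direct sum of the generalized eigenspaces of $\bt$, and these are
subcomplexes by Lemma~\ref{lem:chain}.

\smallskip\noindent\emph{The splitting.}
Let $\sigma$ be the projection of $B$ onto the sum of the generalized
eigenspaces whose eigenvalues have degree at most $\ell$ in $\lambda$. It is
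a chain map. Let $\rho$ be the linear projection onto $B_{\le\ell}$ that
kills the tensors of larger level.

On each piece above, $\sigma$ is a polynomial in $\bt$. By
\eqref{eq:triangular}, $\sigma-\rho$ strictly increases the weight. Hence
\[
 \psi=\sigma\rho+(1-\sigma)(1-\rho)
\]
is the identity plus an operator that increases the weight, so $\psi$ is
invertible. Since $\psi\rho=\sigma\rho=\sigma\psi$, the chain map $\sigma$
restricts to an isomorphism $B_{\le\ell}\to\sigma(B)$. Therefore
$B=B_{\le\ell}\oplus\ker\sigma$ as complexes.
\end{proof}

\section{Resolutions over Determinantal Rings}\label{sec:applications}

We now prove the theorems of the introduction. Being Golod along $j$ is an
equality of series, so it persists when other gradings are forgotten. We may
therefore check it with $J=\{1,\dots,m\}$.

\subsection{The Golod homomorphisms}

\subsubsection{Generic case}

\begin{proposition}\label{prop:generic}
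If $R$ is generic, and $\chr\bk=0$ or $\chr\bk\ge c$, then $K$ is Golod along
every $j$.
\end{proposition}

\begin{proof}
In characteristic zero this is Theorem~\ref{thm:split}. In characteristic
$p\ge c$, the algebras $K^\flat$ and $K'\ltimes K_+$ can differ only on a
product of two elements of positive $j$-degree, one of these degrees being
divisible by $p$. Such a product has $j$-degree greater than $c$. Apply
Lemmas~\ref{lem:truncate} and~\ref{lem:cech}, and then
Theorem~\ref{thm:split}.
\end{proof}

\subsubsection{Symmetric and Pfaffian cases}

Assume $\chr\bk=0$ and put $T=\rH(K)$. The part of $T$ in homological degree
$i$ and standard degree $i+(r-1)d$ is said to have strand degree $d$, and
these parts exhaust $T$. We use the following consequence of
\cite[Theorem~3.2.1, Proposition~7.3.4, Corollary~7.3.6, and the proof of
Theorem~7.1.1]{SVW}.

\begin{theorem}[Sam--VandeBogert--Weyman]\label{thm:hook}
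Passing twice to an associated graded algebra, for finite multiplicative
filtrations compatible with all the gradings, turns $T$ into an algebra
$T^\circ$ with the following properties.
\begin{enumerate}[\rm (1)]
\item It has a basis of semistandard tableaux. The $j$-degree of a tableau
is the number of its entries equal to $j$.
\item If the diagonal hooks of two tableaux nest to form a semistandard
tableau, then their product is that tableau up to sign. Otherwise their
product is zero.
\item It is a quotient of a free supercommutative algebra by quadratic
monomials, or the second Veronese subalgebra of such a quotient. In
particular, it is Koszul for the strand grading.
\end{enumerate}
\end{theorem}

The first filtration is their degeneration of $T$ to a hook algebra. The
second comes from their Gr\"obner basis.

\begin{proposition}\label{prop:sympf}
If $R$ is symmetric or Pfaffian and $\chr\bk=0$, then $K$ is Golod along
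every $j$.
\end{proposition}

\begin{proof}
After permuting the indices, we may assume $j=1$. A semistandard tableau that
contains a $1$ has a $1$ in its first diagonal box. If we nest the hooks of
two such tableaux, we get two diagonal entries equal to $1$, and the result
is not semistandard. Hence $(T^\circ_+)^2=0$.

The filtrations of Theorem~\ref{thm:hook} respect the $j$-degree. So they
also turn $T'\ltimes T_+$ into $(T^\circ)'\ltimes T^\circ_+=T^\circ$. It
follows that both $T$ and $T'\ltimes T_+$ are Koszul for the strand grading.

Let $A$ be $K$ or $K'\ltimes K_+$. We argue as in~\cite{SVW} with the
spectral sequence $\Tor^{\rH(A)}(\bk,\bk)\Rightarrow\Tor^A(\bk,\bk)$. By
Koszulity, its term in bar degree $e$ and homological degree $i$ has standard
degree $i+(r-1)e$. A differential $(e,i)\to(e-s,i+s-1)$ would change this
number by $s-1-(r-1)s<0$, so all differentials vanish. Hence
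$\rP_A=\rP_{\rH(A)}$. By Koszulity again, this series is determined by the
multigraded Hilbert series of $\rH(A)$, which is the same for both choices
of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golod}]
The first assertion follows from Propositions~\ref{prop:generic}
and~\ref{prop:sympf} and Lemma~\ref{lem:dictionary}. For a Golod
homomorphism $Q\to R$ with derived fiber $F=R\lot_Q\bk$, the sequence
$0\to\pi^*(F)\to\pi^*(R)\to\pi^*(Q)\to0$ is exact, and $\pi^*(F)$ is a free
Lie algebra concentrated in degrees at least two \cite[Theorem~3.4]{Av86}.
Since $\pi^{\ge2}(Q_j)=\pi^{\ge2}(R')$, we obtain an exact sequence
\begin{equation}\label{eq:lie}
 0\to\pi^*(F)\to\pi^{\ge2}(R)\to\pi^{\ge2}(R')\to0 .
\end{equation}
The retraction $R\to R'$ splits it. The ring $R'$ is either a polynomial ring
or a determinantal ring that satisfies the same hypotheses. Induction on $m$
finishes the proof.
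\end{proof}

\subsection{Modules}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
(1) More generally, let $M$ be a $J$-graded complex with finitely generated
total homology, and put $N=K\otimes_RM$. Then $\rH(N)=\Tor^S(M,\bk)$ is
finite-dimensional, and $\rD_R\rP^R_M=\rP^K_N/\rP_K$ by \eqref{eq:koszul}.
The algebra $K$ is Golod along each $j\in J$. So Proposition~\ref{prop:one}
bounds the degree of this series in each $y_j$. By Lemma~\ref{lem:finite},
it is a Laurent polynomial. The case $M=R$ shows that $\rD_R$ is a
polynomial.

For the Bass series, let $\omega$ be a normalized $J$-graded dualizing
complex, and put $M^\dagger=\RHom_R(M,\omega)$. Biduality gives
\[
 \RHom_R(\bk,M)\simeq\RHom_R(\bk\lot_RM^\dagger,\omega)
 \simeq(\bk\lot_RM^\dagger)^\vee .
\]
Hence $\mathrm I^M_R(t)=\rP^R_{M^\dagger}(t)$, and the previous paragraph
applies to $M^\dagger$.

(2) Let $U_j$, $U$, and $U'$ be the enveloping algebras of the three terms of
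\eqref{eq:lie}. Apply the proof of Proposition~\ref{prop:one} to $A=K$ and
$N=K\otimes_RM$. By the proof of Lemma~\ref{lem:dictionary}, the algebra $F$
used there is the derived fiber of $Q_j\to R$. Moreover,
$\rH(\cM)=\Ext_R(M,\bk)$. So $\Tor^{U_j}(\bk,\Ext_R(M,\bk))=G_0\oplus G_1$
occupies finitely many $j$-degrees.

The algebra $U'$ has $j$-degree zero. The Hochschild--Serre spectral sequence
\[
 \Tor^{U'}\bigl(\bk,\Tor^{U_j}(\bk,\Ext_R(M,\bk))\bigr)
 \Longrightarrow\Tor^U(\bk,\Ext_R(M,\bk))
\]
therefore shows that its abutment occupies finitely many $j$-degrees, for
each $j\in J$. The series of $U$ is $\rP_K$. By Lemma~\ref{lem:finite} and
its proof, the normalized bar construction that computes the abutment is
finite-dimensional in each degree $\nu\in\bZ^J$. Hence
$\Tor^U(\bk,\Ext_R(M,\bk))$ is finite-dimensional, which is the first
assertion. The second follows because $\Ext_R(\bk,\bk)$ is a free $U$-module
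of finite rank.
\end{proof}

When $r=2$ the ring $R$ is Koszul, and we obtain information about the
differentials as well. A module has \defi{finite linearity defect} if the
linear part of its minimal free resolution is exact in all large homological
degrees.

\begin{corollary}\label{cor:ld}
In the situation of Theorem~\ref{thm:modules}, if $r=2$, then $M$ has finite
linearity defect.
\end{corollary}

\begin{proof}
Put $E=\Ext_R(\bk,\bk)$. The linearity defect of $M$ is the regularity of the
$E$-module $\Ext_R(M,\bk)$ \cite[\S5]{HI}. The enveloping algebra $\Lambda$ of
$\pi^*(R)/\pi^{\ge2}(R)$ is an exterior algebra, and there is a spectral
sequence
\[
 \Tor^\Lambda\bigl(\bk,\Tor^U(\bk,\Ext_R(M,\bk))\bigr)
 \Longrightarrow\Tor^E(\bk,\Ext_R(M,\bk)).
\]
The inner module on the left is finite-dimensional, so it has finite
regularity over $\Lambda$. The result follows.
\end{proof}

\begin{remark}
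For the $2\times2$ minors of a $3\times6$ matrix in characteristic zero,
Nguyen~\cite{Ng} proved that some finitely generated graded module has
infinite linearity defect. So the $J$-grading cannot be omitted from
Corollary~\ref{cor:ld} or from Theorem~\ref{thm:modules}(2).
\end{remark}

\subsection{Small characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
After transposing the matrix, we may assume $n\le m$, so that $c<2p$. Take
$J=\{1,\dots,m\}$, fix $j$, and put $A=K_{\rm div}$ and $N=K_{\rm unit}$.
Theorem~\ref{thm:split} and Lemma~\ref{lem:retract} give
\begin{equation}\label{eq:small}
 \rD_R=\frac{1}{\rP_{A\ltimes N}}
 =\frac{\rP^A_A}{\rP_A}-t\,\frac{\rP^A_N}{\rP_A}.
\end{equation}
By Lemma~\ref{lem:cech}, $\rH(A)$ and $\rH(N)$ lie in $j$-degrees
$0,\dots,c$. A product of two elements of $A_+$ has $j$-degree at least
$2p>c$. So $A$ is Golod along $j$ by Lemma~\ref{lem:truncate}.

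Now apply Proposition~\ref{prop:one} to the $A$-modules $A$ and $N$. It shows
that both terms of \eqref{eq:small} have degree at most $c$ in $y_j$. This
holds for every $j$, so $\rD_R$ is a polynomial by Lemma~\ref{lem:finite}.
\end{proof}

\begin{remark}\label{rem:open}
Equation \eqref{eq:small} holds for every $p$. The hypothesis $c<2p$ was used
only to show that $K_{\rm div}$ is Golod along $j$. If that property holds in
general, then the residue field of every generic determinantal ring has
rational Poincar\'e series. Our transfer matrix cannot decide this: its
diagonal entry \eqref{eq:triangular} equals $1$ on every tensor whose factors
lie in $C_{\rm div}$. We leave this question open.
\end{remark}

\end{document}
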